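\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newcommand{\acc}{q_{\mathrm{acc}}}

\title{The Computational Complexity of Angry Birds by a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angry Birds is a physics-based puzzle game that has long served as a benchmark for AI agents. Stephenson, Renz and Ge showed that deciding whether a level can be solved is NP-hard, PSPACE-complete, PSPACE-hard or EXPTIME-hard, according to whether the number of birds is polynomial or exponential and whether the engine is deterministic or stochastic. Their proof consists of four reductions and eleven gadget designs. In this paper we obtain all four hardness results from one reduction with three small gadgets. The level simulates an alternating Turing machine: the birds pay for its running time and the engine makes its universal choices. We use a proper subset of the original physical components, and the player needs only two different shots, however large the level is.
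\end{abstract}

\section{Introduction}

Many video games have been proven computationally hard, usually by making an avatar walk through a network of doors \cite{nintendo,viglietta,doors}. Angry Birds has no avatar. The player fires birds from a fixed slingshot in order to kill pigs, and the physics engine does the rest. A bird that enters a network of tunnels can only fall, so nothing that happens low in the network can affect what lies above it. This is the main obstacle to making a level carry out a long computation.

Stephenson, Renz and Ge first proved NP-hardness using breakable blocks \cite{srg17}. They later established the four results in Table~\ref{tab:results} without such blocks \cite{srg,srgijcai}, and theirs is the only earlier proof of these four results that we know. It reduces from 3-SAT, twice from TQBF, and from the formula game G2 \cite{sc}, with gadgets for quantifiers, clauses, moves and turn order.

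We simulate a Turing machine directly. The player carries information upwards by announcing each step of the machine, and a false announcement puts the pig out of reach for good. One step is wired according to a five-row table, and its correctness rests on one invariant: exactly one ``control'' gate is open. No formula is evaluated and no assignments are enumerated. The Selector gate of \cite{srg} is not needed, and neither is its calculation of trajectories to an unbounded number of entrances. The only theorems we quote are Savitch's theorem and the characterisation of PSPACE and EXPTIME by alternation, on which the hardness of G2 itself depends.

Several ingredients come from earlier work. From \cite{srg} we take the game model and its gates, the use of engine noise as an opponent (compare \cite{nature}), and the idea of punishing a wrong shot at a gate in front of the pig. The lower half of our Address gadget is their Choice gadget. Storing a machine configuration with one token per cell and one for the head is standard for Petri nets \cite{jll} and in planning \cite{bylander}, where uncertain actions have also been used to simulate alternation \cite{littman,rintanen}. Networks of gates like ours, but with cycles allowed, are studied in \cite{trains}. The marble toy Turing Tumble is PSPACE-complete with exponentially many marbles \cite{johnson} and can simulate Turing machines directly \cite{pitt}, but it has gears and triggers that send information upwards.

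Section 2 defines the game and its variants, and Section 3 specifies the gates. Section 4 gives the reduction, and Section 5 gives the PSPACE upper bound. Sections 6 and 7 discuss other games and conclude.

\section{Angry Birds Game Definition}

We work in the model of \cite{srg}. A level description gives the width and height of the level, the position of the slingshot, the available birds, and the type, position and angle of every pig and other object. Numbers are written in binary. Our levels contain only red birds, unbreakable blocks, static terrain and one small pig, which dies when it is hit.

A shot is specified by a release point in the level, which fixes the speed and angle of the bird, together with a tap time for birds that have an ability. This takes polynomially many bits. A bird that has stopped moving is removed, and the next shot is made once the level is at rest. A strategy chooses each shot in the light of what has happened so far, as it does in the stochastic reductions of \cite{srg}.

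\begin{quote}
\textbf{Angry Birds Decision Problem}\\
\textbf{Instance:} A level description.\\
\textbf{Question:} Can the player guarantee to kill every pig with the birds available?
\end{quote}

As in \cite{srg}, the state of a level is assumed to fit in polynomially many bits, and the engine to update it in polynomial space. This is used only in Section 5.

\subsection{Game Variants}

The birds are either listed one by one, so that their number is \emph{polynomial}, or counted in binary, so that it may be \emph{exponential}. The engine is either \emph{deterministic} or \emph{stochastic}, and in the second case it adds a little random noise to collisions. Table~\ref{tab:results} names the four variants and states what we prove for each.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Variant} & \textbf{Birds} & \textbf{Engine} & \textbf{Machine simulated} & \textbf{Result}\\ \hline
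ABPD & polynomial & deterministic & nondet., poly.\ time & NP-hard\\
ABED & exponential & deterministic & nondet., poly.\ space & PSPACE-complete\\
ABPS & polynomial & stochastic & alternating, poly.\ time & PSPACE-hard\\
ABES & exponential & stochastic & alternating, poly.\ space & EXPTIME-hard\\ \hline
\end{tabular}
\caption{The four variants.}
\label{tab:results}
\end{table}

\section{Gates}

The model does not specify the engine by equations. Its physical content is the observed behaviour of a few constant-size arrangements of terrain and blocks, pictured in \cite[Section 3]{srg}, which keep this behaviour when connected together. We list the ones we need. They are premises about the engine, here as in \cite{srg}, and everything built from them is proved below.

\subsection{Automatically Unsetting Transfer (AUT) Gate}

An AUT gate is either \emph{open} or \emph{closed}, and may start in either position. It has two entrances and three exits.

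\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Entrance} & \textbf{Position before} & \textbf{Exit} & \textbf{Position after}\\ \hline
$L_I$ & either & $L_O$ & open\\
$T_I$ & open & $T_L$ & closed\\
$T_I$ & closed & $T_R$ & closed\\ \hline
\end{tabular}
\end{center}

We say that a bird entering at $L_I$ \emph{opens} the gate, and that a bird entering at $T_I$ \emph{tests} it. A test always leaves the gate closed.

\subsection{Random Gate}

This gate is available only with a stochastic engine. A bird that enters it lands on a spike. It falls to the left with positive probability, falls to the right with positive probability, and may also come to rest on the spike. We always block the right exit. There are then just two outcomes, each of positive probability: the bird \emph{passes} through the left exit, or it is lost.

\subsection{Tunnels and Crossovers}

A descending tunnel of static terrain carries a bird from an exit to an entrance below it. Tunnels may merge, and they may cross by means of a Crossover, in which a bird keeps to its own tunnel. Any port that we do not connect is blocked with terrain, and a bird that reaches a blocked exit is lost.

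\section{Hardness of All Four Variants}

Section 4.1 fixes the machines and says how their configurations are stored. Section 4.2 wires the gadgets, Section 4.3 places them in a level and completes the proof, and Section 4.4 gives an example.

\subsection{Framework}

\subsubsection{Machines}

A \emph{machine} $M$ has a finite set of states $Q$, a tape alphabet $\Gamma$, a start state, a different accepting state $\acc$, and a nonempty set of \emph{instructions}
\[
t=(q,a,b,d,r_0,r_1),\qquad q\in Q\setminus\{\acc\},\quad a,b\in\Gamma,\quad d\in\{-1,0,1\},\quad r_0,r_1\in Q .
\]
A configuration $(q,i,\tau)$ on $s$ cells consists of a state, a head position and a tape $\tau\in\Gamma^s$. The instruction $t$ is \emph{applicable} if the state is $q$, $\tau_i=a$ and $1\le i+d\le s$. In one step the player picks an applicable instruction, $b$ is written in cell $i$, the head moves to $i+d$, and an opponent picks $r_0$ or $r_1$ as the new state. The machine is \emph{nondeterministic} if $r_0=r_1$ in every instruction.

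Let $W_k$ be the set of configurations from which the player can force the state $\acc$ within $k$ steps, and let $W=\bigcup_k W_k$. The machine accepts an input $x$ if its initial configuration on $x$ lies in $W$. It follows from the definition that
\begin{equation}\label{eq:escape}
\text{in a configuration outside $W$, every applicable instruction has an outcome outside $W$.}
\end{equation}

These are ordinary one-tape alternating Turing machines, up to a constant factor in time. An existential transition is an instruction with $r_0=r_1$. A universal choice among several transitions is a binary tree of instructions on fresh states that leave the tape and head alone, followed by the chosen transition.

By definition, every language in NP is accepted by a nondeterministic machine in polynomial time, and every language in PSPACE is accepted by one in polynomial space. Chandra, Kozen and Stockmeyer \cite{cks} proved that \emph{alternating polynomial time equals PSPACE, and alternating polynomial space equals EXPTIME}. For each row of Table~\ref{tab:results} it therefore suffices to fix a machine $M$ of the kind shown, and to turn any input $x$ into a level that the player can guarantee to solve if and only if $M$ accepts $x$.

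In all four cases a tape of polynomial length $s\ge2$ is enough. We also fix a number $T$ such that, if $x$ is accepted, the initial configuration lies in $W_T$. For a polynomial-time machine, $T$ is its time bound. Otherwise we take $T=|Q|\,s\,|\Gamma|^s$, the number of configurations. This is enough because the chain $W_0\subseteq W_1\subseteq\cdots$ is constant as soon as two consecutive terms agree.

\subsubsection{Memory gates}

There is one AUT gate $H(q,i)$ for each state $q$ and cell $i$, and one AUT gate $C(i,a)$ for each cell $i$ and symbol $a$. These \emph{memory gates} \emph{store} the configuration $(q,i,\tau)$ when the open ones are exactly
\[
H(q,i),\quad C(1,\tau_1),\ \dots,\ C(s,\tau_s).
\]
At the start they store the initial configuration of $M$ on $x$.

\subsection{Gadget Design}

\subsubsection{Finish Gadget}

This gadget consists of two AUT gates, $F$ (initially open) and $Z$ (initially closed). It receives birds from the memory gates in two ways.
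\begin{itemize}
\item A bird that tests a closed memory gate goes on to open $Z$. We say that it \emph{raises the alarm}.
\item A bird that opens a gate $H(\acc,i)$ goes on to test $F$. If $F$ was open it then tests $Z$, and if $Z$ was closed it then hits the pig.
\end{itemize}
All other exits of $F$, $Z$ and the memory gates are blocked. There is no other route to the pig.

\begin{property}\label{p:finish}
The pig is killed if and only if some gate $H(\acc,i)$ is opened before any alarm has been raised.
\end{property}

\begin{proof}
The first bird to open such a gate finds $F$ open and closes it. Nothing reopens $F$, so this is the only bird that ever tests $Z$. It finds $Z$ closed exactly when no alarm has yet been raised.
\end{proof}

\subsubsection{Step Gadget}

There is one Step gadget for each instruction $t=(q,a,b,d,r_0,r_1)$ and each cell $i$ with $1\le i+d\le s$. It has five AUT gates of its own, $A_1,A_2,A_3,A_4$ and $K$, all initially closed, and one Random gate $R$. It has five \emph{inputs}, and a bird sent into an input follows the corresponding row of Table~\ref{tab:step} from left to right.

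\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
\textbf{Input} & \textbf{Test} & \textbf{Open} & \textbf{Then}\\ \hline
1 & -- & $A_1$ & test $H(q,i)$\\
2 & $A_1$ & $A_2$ & test $C(i,a)$\\
3 & $A_2$ & $A_3$ & open $C(i,b)$\\
4 & $A_3$ & $A_4$ & enter $R$; on passing, open $K$\\
5 & $A_4$ & -- & test $K$; open $H(r_1,i+d)$ if $K$ was open, else $H(r_0,i+d)$\\ \hline
\end{tabular}
\caption{The Step gadget for $(t,i)$. A bird that tests a closed gate $A_j$ is lost.}
\label{tab:step}
\end{table}

Each exit of the gadget's own gates is used by at most one row, and the memory gates, which different gadgets share, occur only at the ends of rows. So the table asks tunnels to merge but never to split. With a deterministic engine we replace $R$ by a dead end, so that no bird passes it. In that case $M$ is nondeterministic and $r_0=r_1$.

We say that the level \emph{represents} a configuration $c$ if the memory gates store $c$, all AUT gates in Step gadgets are closed, and no alarm has been raised. A \emph{round} consists of five birds sent into inputs $1,\dots,5$ of one Step gadget, in that order. A bird is \emph{idle} if it is lost at a closed gate $A_j$. Such a bird changes nothing after entering its input.

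\begin{property}\label{p:step}
Suppose that the level represents $c=(q,i,\tau)$, where $q\ne\acc$.
\begin{enumerate}
\item[(a)] If $t$ is applicable in $c$, then after a round in the gadget for $(t,i)$ the level represents an outcome of applying $t$ to $c$. The new state is $r_1$ if the fourth bird passes $R$, and $r_0$ otherwise.
\item[(b)] Unless the alarm is raised, the next five non-idle birds sent into inputs form such a round, or the beginning of one if fewer than five are sent.
\end{enumerate}
\end{property}

\begin{proof}
(a) The first two birds find $H(q,i)$ and $C(i,a)$ open and close them, and the third opens $C(i,b)$. Each $A_j$ is opened by one bird and closed by the next. The fourth bird opens $K$ if and only if it passes $R$. The fifth leaves $K$ closed and opens $H(r_1,i+d)$ or $H(r_0,i+d)$ accordingly.

(b) Call the $H$ gates and the gates $A_j$ of all Step gadgets \emph{control gates}. At first $H(q,i)$ is the only open one. Every row of Table~\ref{tab:step} tests one control gate and opens one. If the gate tested is closed, then the bird raises the alarm (row 1) or is idle (rows 2--5). Hence, while there is no alarm, exactly one control gate is open between shots, and every non-idle bird tests that gate.

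The first such bird must therefore use input 1 of the gadget for $(t,i)$, for some instruction $t=(q,a,\dots)$. It opens that gadget's $A_1$, which is tested only from that gadget's input 2. Inputs 3, 4 and 5 are forced in turn in the same way. The second bird raises the alarm unless $\tau_i=a$, that is, unless $t$ is applicable.
\end{proof}

\subsubsection{Address Gadget}

Number the inputs of all the Step gadgets together from $1$ to $m$. The Address gadget gives access to them through two openings, \emph{Count} and \emph{Send}. It has AUT gates $D_1,\dots,D_m$, initially open, and $E_1,\dots,E_m$, initially closed.
\begin{itemize}
\item A Count bird tests $D_1,D_2,\dots$ until it finds an open gate $D_j$. It then opens $E_j$ and is lost.
\item A Send bird opens $D_1,\dots,D_m$. It then tests $E_1,E_2,\dots$ until it finds a closed gate $E_j$, and from there it goes to input $j$.
\end{itemize}
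A bird that reaches the end of its chain of tests without success is lost.

\begin{property}\label{p:address}
From the initial position of the gadget, the player can deliver one bird to any chosen input, and none to any other, with at most $m$ shots. This restores the initial position.
\end{property}

\begin{proof}
After $j-1$ Count birds, the gates that have changed position are $D_1,\dots,D_{j-1}$ and $E_1,\dots,E_{j-1}$. A Send bird now reopens the former, closes the latter, finds $E_j$ closed and goes to input $j$.
\end{proof}

Other ways of using this gadget need no analysis, since a bird can reach at most one input and Property~\ref{p:step} covers every sequence of inputs.

\subsection{Level Construction}

\begin{lemma}\label{l:layout}
The network above can be laid out in polynomial time as a level in which the player can shoot into Count and into Send, and no bird can enter in any other way.
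\end{lemma}

\begin{proof}
List the components in this order: the two openings; $D_1,\dots,D_m$; $E_1,\dots,E_m$; the gates $A_1,A_2,A_3,A_4,R,K$ of each Step gadget in turn; the memory gates; $F$; $Z$; the pig. Every connection goes forwards in this list. As $M$ is fixed, there are $O(s)$ components and connections.

Stack the components in a column in this order, and reserve a vertical lane beside the column for each connection. A connection drops from its exit, slopes down to its lane, falls along the lane, slopes back, and drops into its entrance. Give each sloping piece a horizontal band of its own, of height $O(s)$. Between two consecutive components, put the bands of connections leaving the upper one above the bands of connections entering the lower one. Tunnels then meet only where a sloping piece meets a vertical one. They merge there if both are arriving at the same entrance, and otherwise we insert a Crossover. Fill the remaining space below the openings with terrain. The structure has width $O(s)$ and height $O(s^2)$, so it can be written out in polynomial time.

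Finally, fix two horizontal shots of different speeds, and a depth below the slingshot at which their flight paths are well apart. Put the mouth of Count on one path and that of Send on the other, at that depth. This part of the level has constant size and is the same for every $x$. Noise does not affect these flights, since they involve no collisions.
\end{proof}

We give the player $N=5mT$ birds.

\begin{lemma}\label{l:correct}
The player can guarantee to kill the pig if and only if $M$ accepts $x$.
\end{lemma}

\begin{proof}
The level starts by representing the initial configuration. Suppose that $M$ accepts $x$. The player follows a strategy that forces $\acc$ within $T$ steps, playing one round per step. By Property~\ref{p:step}(a), whatever the Random gates do amounts to a legal choice of the opponent, and no alarm is raised. So some $H(\acc,i)$ is opened within $T$ rounds, and the pig dies by Property~\ref{p:finish}. By Property~\ref{p:address} this takes at most $5mT$ birds.

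Now suppose that the initial configuration is outside $W$, and consider any strategy. By Property~\ref{p:step}, until the alarm is raised the non-idle birds that reach inputs form successive rounds, each applying an instruction to the configuration represented. By \eqref{eq:escape}, each round has a possible outcome at $R$ that keeps this configuration outside $W$. (With a deterministic engine the only outcome does so, as $r_0=r_1$.) There are finitely many birds, so with positive probability these outcomes occur in every round. In that case no $H(\acc,i)$ is opened before an alarm, and the pig survives by Property~\ref{p:finish}.
\end{proof}

If $M$ runs in polynomial time then $N$ is polynomial and the birds can be listed one by one. Otherwise $N$ has polynomially many binary digits and can be computed in polynomial time. Applying Lemmas~\ref{l:layout} and~\ref{l:correct} to the four kinds of machine in Table~\ref{tab:results} proves all four lower bounds.

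\begin{theorem}\label{t:hard}
The Angry Birds decision problem is NP-hard for ABPD, PSPACE-hard for both ABED and ABPS, and EXPTIME-hard for ABES.
\end{theorem}

\subsection{Winning Strategy (Example)}

Let the machine start in state $p$ with its head on cell 1, which holds $0$, and let its instructions be
\[
(p,0,1,0,u,v),\qquad (u,1,1,0,\acc,\acc),\qquad (v,1,1,0,\acc,\acc).
\]
The player begins with a round for the first instruction. Leaving out the other cells, the open memory and Step gates change as follows, where $[K]$ means that $K$ may or may not be open:
\begin{align*}
\{H(p,1),C(1,0)\}&\to\{A_1,C(1,0)\}\to\{A_2\}\to\{A_3,C(1,1)\}\\
&\to\{A_4,[K],C(1,1)\}\to\{H(u,1)\text{ or }H(v,1),\ C(1,1)\}.
\end{align*}
The player looks at which $H$ gate is open and plays a round for the matching instruction, whose last bird kills the pig. Without the third instruction there is no guaranteed win. The engine may select $v$, after which every bird sent into an input is idle or raises the alarm.

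\section{PSPACE-Completeness of ABED}

The upper bound is the usual argument, which is also the one in \cite{srg}.

\begin{lemma}
The Angry Birds decision problem for ABED is in PSPACE.
\end{lemma}

\begin{proof}
Keep the current state of the level and a binary count of the remaining birds. While birds remain, guess a shot and run the engine until the level is at rest. Accept when no pig is left. This nondeterministic algorithm uses polynomial space and accepts exactly the solvable levels. Savitch's theorem \cite{savitch}, that NPSPACE equals PSPACE, finishes the proof.
\end{proof}

Together with Theorem~\ref{t:hard}, this completes Table~\ref{tab:results}.

\begin{theorem}
The Angry Birds decision problem for ABED is PSPACE-complete.
\end{theorem}

\section{Proof Generalisation}

The reduction uses little that is particular to Angry Birds. It applies to any game in which the player feeds objects, one at a time, into either of two openings, wins when an object reaches a target, and in which AUT gates and merging and crossing tunnels can be laid out as in Lemma~\ref{l:layout}. Such a game is NP-hard when the number of objects is given in unary, and PSPACE-hard when it is given in binary. If the game also has a passage that sometimes, but not always, loses the object, and the player can see which happened, then these bounds become PSPACE-hardness and EXPTIME-hardness.

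\section{Conclusions}

The two features that distinguish the variants of Angry Birds correspond to two resources of a Turing machine. The number of birds is its time, and noise in the engine is alternation. Once a level can check a single step of a machine, all four hardness results follow together. The construction also shows that the hardness does not come from precise aiming, since it persists when the player is restricted to two fixed shots.

\end{document}
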